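\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\ph}{\varphi}
\newcommand{\dt}{\partial_t}
\newcommand{\dn}{\partial_{\mathbf n}}
\newcommand{\iO}{\int_\Omega}
\newcommand{\mm}{\mathfrak m}
\newcommand{\HH}{\mathcal H}
\newcommand{\JJ}{\mathcal J}

\begin{document}

\title{The Cahn--Hilliard equation with logarithmic potential\\ and a pure phase at infinity:\\ nonexistence and exact lifespan}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
We study the Cahn--Hilliard equation with constant mobility and Flory--Huggins potential at temperature $\vartheta$ in $\R^d$, $d\in\{2,3\}$. In contrast with the case of regular potentials, the Cauchy problem is not globally solvable for all data of uniformly locally finite energy. A pure phase at infinity is an obstruction, and we compute the resulting lifespan. In $\R^3$, if $1+\ph_0\in H^1$ and $|x|^2(1+\ph_0)\to A\in[0,\infty]$, the lifespan is exactly $A/\vartheta$. In particular, no solution starts from a bounded drop in a pure matrix. In $\R^2$, the lifespan of a drop of mass $M$ is exactly $M/(2\pi\vartheta)$, and no solution conserves mass. The same times govern the dissolution of drops in large closed containers.
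\end{abstract}

\section{Introduction}

A binary mixture cooled below its critical temperature splits into regions rich in one component or the other. The standard continuum model of this process is the Cahn--Hilliard equation (see \cite{CH}, see also \cite{Mbook} and its references). We consider it in the whole space $\R^d$, $d\in\{2,3\}$:
\begin{equation}\label{CH}
\dt\ph=\Delta\mu,\qquad \mu=-\Delta\ph+F'(\ph),\qquad \ph(0)=\ph_0 .
\end{equation}
Here $\ph$ is the difference of the two concentrations, $\ph=\pm1$ are the pure phases, and $\mu$ is the chemical potential. The thermodynamically relevant free energy density is the Flory--Huggins one,
\begin{equation}\label{Flog}
F(r)=\frac\vartheta2\big[(1+r)\ln(1+r)+(1-r)\ln(1-r)\big]+F_1(r),
\end{equation}
where $\vartheta>0$ is the temperature and, typically, $F_1(r)=-\vartheta_0r^2/2$.

In a bounded domain with no-flux conditions, every datum of finite energy with mean in $(-1,1)$ generates a unique global solution (see \cite{DD,KNP,MZ}). In the whole space, regular potentials are treated, e.g., in \cite{CM,CR}. Pennant and Zelik \cite{PZ} proved global well-posedness in $\R^3$ in uniformly local phase spaces, for regular potentials of any polynomial growth and for sufficiently strong singular ones. The potential \eqref{Flog} is not covered. For \eqref{Flog}, Eden, Kalantarov and Zelik \cite{EKZ} obtained a global solution for \emph{every} datum of uniformly locally finite energy, but in a cylinder with Dirichlet conditions, where the Poincar\'e inequality is available.

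This leaves the question of whether global solvability holds for \eqref{CH}--\eqref{Flog} in $\R^d$. Since $F$ is bounded on $[-1,1]$, the admissible data include those which tend to a pure phase at infinity. The simplest example is a drop of one component immersed in the other.

We show that the answer is negative, and we determine how long solutions can exist. Let $u_0:=1+\ph_0\in H^1(\R^d)$ and let $T^*$ be the lifespan. Then
\begin{align*}
T^*&=\frac1\vartheta\lim_{|x|\to\infty}|x|^2u_0(x)&&\text{if $d=3$ and the limit exists in $[0,\infty]$},\\
T^*&=\frac1{2\pi\vartheta}\int_{\R^2}u_0&&\text{if $d=2$ and $u_0$ has a finite logarithmic moment}.
\end{align*}
Neither the demixing term $F_1$ nor the shape of the drop plays any role.

The reason is that the diffusivity $F''$ blows up at the pure phase, so that mass escapes to infinity. This effect is well known for the logarithmic diffusion equation $\dt v=\Delta\ln v$. We refer to \cite{V92} for nonexistence, to \cite{DdP1,VER} for the planar extinction time, and to \cite{DdP2,V06} for the critical decay $|x|^{-2}$ in higher dimensions. That theory relies on the comparison principle, which fails for \eqref{CH}. Without it, the main difficulty is to bound $\mu$, since the usual inequality of \cite[Prop.~A.2]{MZ} requires a mean that stays away from $\pm1$.

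We overcome this by means of the idea of Grasselli, Scarpa and Signori \cite{GSS}. They solved a Cahn--Hilliard equation with a reaction term in a bounded domain, starting from $\ph_0\equiv-1$. Their argument has three ingredients: an estimate of $\ph$ which does not involve $\mu$, a quantitative bound on the distance $\delta$ between the mean and the pure phase, and a version of the inequality of \cite{MZ} with explicit dependence on $\delta$. There, $\delta\sim t$, and the loss $1/\delta$ is compensated by the smallness of $\ph(t)-\ph_0$.

Here we move this balance from the initial time to spatial infinity. The mean is replaced by a reference profile $v(x,t)$, and the preliminary estimate bounds $1+\ph-v$ in $\dot H^{-1}$. In three dimensions, on the annulus $|x|\sim R$ we have $\delta\sim R^{-2}$. The loss $R^2$ is then beaten by a factor $R^{-5/2}$ coming from the dual norm. In two dimensions, the flux to infinity acts as a sink, and $\delta$ is proportional to the remaining time. The matching upper bound for $T^*$ follows from a differential inequality for a weighted mean.

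The results are stated in Section~\ref{sec:main}. Existence is proved in Section~\ref{sec:ex} and the upper bound in Section~\ref{sec:up}. Section~\ref{sec:app} contains an application to large containers, and Section~\ref{sec:fin} lists what remains open.

\section{Notation, assumptions and main results}\label{sec:main}

\subsection{Notation}

We write $B_R$ for the ball of radius $R$ centered at the origin, and $\langle x\rangle:=(1+|x|^2)^{1/2}$. For a ball $\Omega$, we denote by $\|\cdot\|$ the norm of $L^2(\Omega)$, and set
\[
V:=H^1(\Omega),\qquad W:=\{v\in H^2(\Omega):\dn v=0\text{ on }\partial\Omega\}.
\]
For $f$ with zero mean, $\|f\|_*:=\sup\{\iO f\xi:\ \xi\in V,\ \|\nabla\xi\|\le1\}$. The relative entropy is
\[
\HH(a|b):=a\ln(a/b)-a+b,\qquad a\ge0,\ b>0 .
\]
It satisfies $\HH(a|b)\ge0$ and $\HH(a|b)\ge a\ln(1/b)-1$.

For a bounded function $u\ge0$ on $\R^d$ we define
\[
N_R(u):=\int_1^R\frac1{|\partial B_r|}\int_{B_r}u\,dx\,dr,\qquad
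\mm(u):=\liminf_{R\to\infty}\frac{N_R(u)}{\ln R}\in[0,\infty].
\]
It follows from the definition that
\begin{equation}\label{mexpl}
\begin{gathered}
\mm(u)=\frac1{2\pi}\int_{\R^2}u\quad\text{if }d=2,\\
\liminf_{|x|\to\infty}|x|^2u\le\mm(u)\le\limsup_{|x|\to\infty}|x|^2u\quad\text{if }d=3.
\end{gathered}
\end{equation}

Let $\kappa(x):=c_d(1-|x|^2)_+^3$, normalized by $\int\kappa=1$. Set $\kappa_R:=R^{-d}\kappa(\cdot/R)$ and $K(r):=\int_{B_r}\kappa$. For $R\ge2$ we shall use the truncated Green function
\[
G_R(x):=\int_{|x|}^\infty\frac{K(r)-K(r/R)}{|\partial B_r|}\,dr .
\]
It is nonnegative, of class $C^4$, and supported in $\overline B_R$. Moreover (see the Appendix),
\begin{gather}
\Delta G_R=\kappa_R-\kappa,\qquad \|\nabla G_R\|_{L^2(\R^d)}\le C\sqrt{\ln R},\label{G1}\\
G_R(Ry)\ge cR^{2-d}(1-|y|)^5\quad\text{for }|y|<1,\label{G2}\\
\mm(u)=\liminf_{R\to\infty}\frac1{\ln R}\int G_Ru .\label{G3}
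\end{gather}

\subsection{Assumptions}

\begin{itemize}
\item[\bf A1] $F$ is given by \eqref{Flog}, with $\vartheta>0$ and $F_1\in C^2([-1,1])$.
\item[\bf A2] The function $u_0:=1+\ph_0$ belongs to $H^1(\R^d)$, $0\le u_0\le2$, and $u_0\not\equiv0$.
\end{itemize}

We work with $u:=1+\ph$ and $\alpha:=\vartheta/2$. For $s\in(0,2)$, let
\[
p(s):=-\alpha\ln(1-s/2),\quad \beta(s):=\alpha\ln s+p(s),\quad \pi(s):=F_1'(s-1)-F_1'(-1).
\]
Let $P,\widehat\beta,\Pi$ be the primitives of $p,\beta,\pi$ vanishing at $0$. Then $P$ and $\widehat\beta$ are convex and continuous on $[0,2]$, and
\[
0\le P(s)\le Cs^2,\qquad |\pi(s)|\le Cs,\qquad \widehat\beta(s)=\alpha(s\ln s-s)+P(s).
\]
After a constant is added to $\mu$, the equations in \eqref{CH} become
\begin{equation}\label{CHu}
\dt u=\Delta\mu,\qquad \mu=-\Delta u+\beta(u)+\pi(u).
\end{equation}

The first inequality below is a variant of property (P2) of \cite{GSS}. The reference value $\sigma$ is allowed to be anywhere above the margin $\delta$. The proof is in the Appendix.

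\begin{proposition}\label{prop:pot}
Assume {\bf A1}. There is $C>0$ such that, for all $s\in(0,2)$, $\delta\in(0,1]$ and $\sigma\in[\delta,2]$,
\begin{gather}
-\delta\beta(s)\le\beta(s)(s-\sigma)+\alpha\big(s|\ln\delta|+\delta\big)+C\sigma^2,\label{MZ}\\
\beta(s)_+\le C+s\beta(s),\qquad p(s)\le C+\beta(s)_+ .\label{plus}
\end{gather}
\end{proposition}

\subsection{Main results}

We use a very weak notion of solution, so that the nonexistence statements are strong.

\begin{definition}\label{def:sol}
A solution of \eqref{CH} on $[0,T)$ is a function $\ph\in C([0,T);L^1_{\rm loc}(\R^d))$, with $\ph(0)=\ph_0$ and $|\ph|<1$ a.e., with the following properties. For all $R>0$ and $t<T$ one has $F'(\ph)\in L^1(B_R\times(0,t))$, the equations hold in the sense of distributions, and
\begin{equation}\label{growth}
\int_0^t\frac1{|B_R|}\int_{B_R}|\ln(1-\ph)|=o(\ln R)\quad\text{as }R\to\infty,\quad\text{for all }t<T.
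\end{equation}
It is a weak solution if, in addition, for all $R>0$ and $t<T$,
\begin{gather*}
1+\ph\in L^\infty(0,t;L^2(\R^d))\cap L^2(0,t;H^2(\R^d))\cap L^\infty(0,t;H^1(B_R)),\\
\mu\in L^2(0,t;H^1(B_R)).
\end{gather*}
The lifespan $T^*(\ph_0)$ is the supremum of all $T$ such that a solution on $[0,T)$ exists. It is $0$ if there is none.
\end{definition}

Condition \eqref{growth} only restricts the approach to the \emph{opposite} phase $+1$. It holds, for instance, if $F'(\ph)$ is uniformly locally integrable, or if $\ph$ stays away from $+1$ outside a bounded set.

\begin{theorem}[three dimensions]\label{thm:3}
Let $d=3$, assume {\bf A1}--{\bf A2}, and set
\[
A:=\liminf_{|x|\to\infty}|x|^2u_0(x)\in[0,\infty].
\]
If $A>0$, then \eqref{CH} has a weak solution on $[0,A/\vartheta)$. If $|x|^2u_0(x)\to A$ as $|x|\to\infty$, then
\[
T^*(\ph_0)=A/\vartheta,
\]
and the above solution satisfies $\mm(1+\ph(t))=A-\vartheta t$.
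\end{theorem}

\begin{theorem}[two dimensions]\label{thm:2}
Let $d=2$ and assume {\bf A1}--{\bf A2}. Suppose that $\int u_0\ln(2+|x|)<\infty$, and set $M:=\int u_0$. Then
\[
T^*(\ph_0)=\frac M{2\pi\vartheta},
\]
and there is a weak solution on $[0,T^*)$ with $\int_{\R^2}(1+\ph(t))=M-2\pi\vartheta t$. In particular, it converges to the pure phase in $L^1(\R^2)$ as $t\nearrow T^*$.
\end{theorem}

\begin{theorem}[upper bound]\label{thm:up}
Assume {\bf A1}, and let $\ph_0:\R^d\to[-1,1]$ be measurable with $\mm(1+\ph_0)<\infty$. Every solution on $[0,T)$ satisfies
\[
\mm(1+\ph(t))\le\mm(1+\ph_0)-\vartheta t\qquad\forall\,t\in[0,T).
\]
Hence $T^*(\ph_0)\le\mm(1+\ph_0)/\vartheta$.
\end{theorem}

\begin{remark}
In $\R^3$, the datum $\ph_0=-1+\langle x\rangle^{-2}$ is smooth, has bounded derivatives and takes values in $(-1,0]$. Its lifespan is $1/\vartheta$. If instead $1+\ph_0\in L^{3/2}(\R^3)$, then $\int_{B_r}(1+\ph_0)=o(r)$, and there is no solution on any time interval. Thus the global existence theorem of \cite{PZ} does not extend to \eqref{Flog}, and that of \cite{EKZ} does not extend to $\R^3$.
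\end{remark}

\section{Existence of weak solutions}\label{sec:ex}

Set $T_0:=A/\vartheta$ if $d=3$ and $T_0:=M/(2\pi\vartheta)$ if $d=2$. We assume $T_0>0$ and fix $T\in(0,T_0)$. The plan, modeled on that of \cite{GSS}, is the same in both dimensions.

\begin{itemize}
\item[\bf (I)] {\bf Approximation.} We solve the no-flux problem in large balls.
\item[\bf (II)] {\bf Preliminary estimates on the phase variable.} Without any information on $\mu$, we bound $u$ in $L^2$ and its distance from a reference profile in the dual norm.
\item[\bf (III)] {\bf Distance from the pure phase.} We construct profiles with an explicit lower bound up to time $T$. This is the only step where $T<T_0$ is used.
\item[\bf (IV)] {\bf Energy estimate.} The previous two steps yield local bounds on $\mu$.
\item[\bf (V)] {\bf Passing to the limit.}
\end{itemize}

Constants $C$ may depend on $F$, $u_0$ and $T$, but not on the approximation index $n$, on $t$, or on the radius $R$.

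\subsection{Step (I)}

Let $\Omega=\Omega_n:=B_{2^n}$. For large $n$, the mean of $u_0$ over $\Omega$ lies in $(0,2)$. By the classical theory \cite{DD,KNP} (see also \cite{Mbook}), system \eqref{CHu} in $\Omega$, with $\dn u=\dn\mu=0$ and $u(0)=u_0|_\Omega$, has a unique global solution $(u_n,\mu_n)$ such that, on every interval $(0,T)$,
\begin{gather*}
u_n\in H^1(0,T;V^*)\cap L^\infty(0,T;V)\cap L^2(0,T;W),\qquad 0<u_n<2\ \text{a.e.},\\
\mu_n\in L^2(0,T;V),\qquad \beta(u_n)\in L^2(0,T;L^2(\Omega)).
\end{gather*}
We drop the index $n$ until Step (V).

For a positive weight $\rho\in C^2(\overline\Omega)$, let $E_\rho:=\iO\rho\big(\frac12|\nabla u|^2+\widehat\beta(u)+\Pi(u)\big)$. This function of time is absolutely continuous on $[0,T]$, and
\begin{equation}\label{chain}
\frac d{dt}E_\rho=-\iO\nabla\mu\cdot\nabla(\rho\mu-\nabla\rho\cdot\nabla u).
\end{equation}
Indeed, for large $L$ the functional $E_\rho+\frac L2\iO\rho u^2$ is convex and lower semicontinuous on $V^*$, and $\rho\mu-\nabla\rho\cdot\nabla u+L\rho u\in L^2(0,T;V)$ is a subgradient. So the chain rule \cite[Lemme~3.3]{Bre} applies.

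\subsection{Step (II)}

We test the first equation by $u$. Since $\iO\beta(u)\Delta u\le0$ by monotonicity,
\[
\frac12\frac d{dt}\|u\|^2+\|\Delta u\|^2\le\iO\pi(u)\Delta u\le\frac12\|\Delta u\|^2+C\|u\|^2 .
\]
On $W$ we have $\|\nabla u\|^2\le\|u\|\|\Delta u\|$ and, as $\Omega$ is convex, $\|D^2u\|\le\|\Delta u\|$. Gronwall's lemma thus gives
\begin{equation}\label{L2}
\sup_{[0,T]}\|u\|\le C,\qquad \int_0^Tk^2\,dt\le C,\qquad\text{where }k(t):=1+\|u(t)\|_{H^2(\Omega)} .
\end{equation}
Combining this with \eqref{plus} and $\beta(u)=\mu+\Delta u-\pi(u)$, we get, for measurable $\omega\subset\Omega$,
\begin{equation}\label{bplus}
\int_\omega\big(\beta(u)_++p(u)\big)\le C\big(|\omega|+\|\mu\|_{L^2(\omega)}+k\big).
\end{equation}

A \emph{profile} is a pair $(v,h)$ such that $v\in H^1(0,T;V^*)\cap L^2(0,T;V)$, $0\le v\le2$, the function $h\in L^2(0,T;V)$ is bounded, and
\[
\dt v=\alpha\Delta h,\quad \dn h=0\quad\text{in the weak sense},\qquad \iO v(0)=\iO u_0 .
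\]
For $\psi\in V$ with $0\le\psi\le2$, we set
\[
\JJ_h(\psi):=\iO\Big(\frac12|\nabla\psi|^2+\alpha\HH(\psi|e^h)+P(\psi)\Big)\ge0 .
\]
We have $\mu-\alpha h=-\Delta u+\alpha\ln(u/e^h)+p(u)+\pi(u)$, and
\[
(\psi-u)\ln(u/e^h)=\HH(\psi|e^h)-\HH(u|e^h)-\HH(\psi|u).
\]
By the convexity of the other two terms of $\JJ_h$, it follows that, a.e.\ in time,
\begin{equation}\label{conv}
\iO(\mu-\alpha h)(\psi-u)+\JJ_h(u)+\alpha\iO\HH(\psi|u)\le\JJ_h(\psi)+C(1+\|\psi\|^2).
\end{equation}
For $\psi=v$, the first integral equals $\frac12\frac d{dt}\|u-v\|_*^2$. Therefore
\begin{align}
&\sup_{[0,T]}\|u-v\|_*^2+\int_0^T\!\!\iO\big(\HH(u|e^h)+\HH(v|u)\big)\nonumber\\
&\qquad\le C\Big(1+\|u_0-v(0)\|_*^2+\int_0^T\big(\JJ_h(v)+\|v\|^2\big)\,dt\Big).\label{dual}
\end{align}

One source of profiles is the logarithmic diffusion problem
\begin{equation}\label{LD}
\dt v=\alpha\Delta\ln v\ \text{ in }\Omega,\qquad \dn v=0,\qquad v(0)=v_0,
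\end{equation}
where $0<\operatorname{ess\,inf}v_0$, $v_0\le2$, and $\iO v_0=\iO u_0$. This problem is uniformly parabolic. It has a unique global weak solution, which is smooth for $t>0$, satisfies $\operatorname{ess\,inf}v_0\le v\le2$, and obeys the comparison principle (see, e.g., \cite{V07}). Testing by $v$ gives
\[
\|v(t)\|^2+2\alpha\int_0^t\!\!\iO\frac{|\nabla v|^2}v=\|v_0\|^2 .
\]
For $h=\ln v$ we have $\JJ_h(v)\le C\|v\|_V^2$, so that \eqref{dual} becomes
\begin{equation}\label{dualLD}
\sup_{[0,T]}\|u-v\|_*^2+\int_0^T\!\!\iO\big(\HH(u|v)+\HH(v|u)\big)\le C\big(1+\|u_0-v_0\|_*^2+\|v_0\|^2\big).
\end{equation}
This step only uses {\bf A1}--{\bf A2}, and it holds for every $T>0$.

\subsection{Step (III)}

\begin{lemma}\label{lem:3}
Let $d=3$. There is $c_1\in(0,1]$ such that, for all large $n$, some profile satisfies
\[
\sup_{[0,T]}\big(\|u-v\|_*+\|v\|\big)\le C,\qquad v\ge c_1R^{-2}\ \text{ in }(B_{4R}\cap\Omega)\times[0,T]\quad\forall\,R\ge1 .
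\]
\end{lemma}

\begin{proof}
Fix $a\in(\vartheta T,A)$. We use the explicit Barenblatt-type solution (see \cite{V06})
\[
\underline v(x,t):=\frac{b(t)}{|x|^2+\ell(t)},\qquad b(t):=a-\vartheta t,\qquad \ell(t):=\frac{a^3}{b(t)^2}.
\]
A computation shows that
\[
\dt\underline v=-\vartheta\,\frac{|x|^2+3\ell}{(|x|^2+\ell)^2}=\alpha\Delta\ln\underline v .
\]
Moreover, $\underline v_0:=\underline v(0)\le1$.

Since $a<A$, the function $(\underline v_0-u_0)_+$ has compact support, whereas $(u_0-\underline v_0)_+$ is not integrable. So we can choose $L\ge0$ such that
\[
f:=(\underline v_0-u_0)_+-\mathbf 1_{B_L}(u_0-\underline v_0)_+
\]
has zero integral. Then $v_0:=u_0+f$ satisfies $\underline v_0\le v_0\le2$. The Poincar\'e inequality on a fixed ball containing the support of $f$ gives $\|f\|_*\le C$ for large $n$.

Let $v$ solve \eqref{LD}. The first claim follows from \eqref{dualLD}. Since $\dn\underline v<0$ on $\partial\Omega$, the function $\underline v$ is a subsolution of \eqref{LD}. Hence
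\begin{equation}\label{low3}
v\ge\underline v\qquad\text{in }\Omega\times[0,T],
\end{equation}
and the second claim follows because $b(T)>0$.
\end{proof}

In two dimensions we use a single implicit Euler step for \eqref{LD}, of length $T$. We first need a subsolution. The next lemma does not require any moment of $u_0$.

\begin{lemma}\label{lem:sub}
Let $d=2$ and $2\pi\vartheta T<\int u_0\le\infty$. There exist $\lambda\in(0,1)$ and $\underline h\in C^1(\R^2)\cap H^2_{\rm loc}(\R^2)$ such that
\[
\alpha T\Delta\underline h\ge e^{\underline h}-\lambda u_0,\qquad \underline h\ge-C\ln(2+|x|),\qquad x\cdot\nabla\underline h<0\ \text{ for large }|x| .
\]
\end{lemma}

\begin{proof}
Choose $\lambda\in(0,1)$ and $L>0$ such that $f:=\lambda u_0\mathbf 1_{B_L}$ satisfies
\[
\frac1{2\pi\alpha T}\int f=2+2\varepsilon\qquad\text{for some }\varepsilon>0 .
\]
The potential $U:=(2\pi\alpha T)^{-1}\ln|\cdot|*f$ solves $\alpha T\Delta U=f$. Moreover, $U=(2+2\varepsilon)\ln\langle x\rangle+O(1)$, and $x\cdot\nabla U\to2+2\varepsilon$ at infinity.

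Let $q:=\langle x\rangle^\varepsilon$ and $Z:=\ln(1+q)$. Then $x\cdot\nabla Z\le\varepsilon$, and
\[
\Delta Z=\frac{2\varepsilon q}{(1+q)\langle x\rangle^4}+\frac{\varepsilon^2q|x|^2}{(1+q)^2\langle x\rangle^4}\ge c\langle x\rangle^{-2-\varepsilon}.
\]
Since $e^{Z-U}\le C\langle x\rangle^{-2-\varepsilon}$, the function $\underline h:=Z-U-\Lambda$ has the required properties when the constant $\Lambda$ is large.
\end{proof}

\begin{lemma}\label{lem:2}
Under the assumptions of Theorem~\ref{thm:2}, let $h$ solve
\begin{equation}\label{ell}
\alpha T\Delta h=e^h-u_0\ \text{ in }\Omega,\qquad \dn h=0,
\end{equation}
and set $v(t):=(1-t/T)u_0+(t/T)e^h$. For large $n$, $(v,h)$ is a profile, and
\begin{gather*}
-C\ln(2+|x|)\le h\le\ln2,\qquad \iO e^h\le M,\qquad \|e^h\|_V\le C,\\
\sup_{[0,T]}\big(\JJ_h(v)+\|u-v\|_*\big)\le C.
\end{gather*}
\end{lemma}

\begin{proof}
The functional $\iO(\frac{\alpha T}2|\nabla h|^2+e^h-u_0h)$ is strictly convex on $V$. It is coercive because $\iO u_0>0$. Its minimizer solves \eqref{ell}, and belongs to $W$ by Trudinger's inequality and elliptic regularity.

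For large $n$ we have $\dn\underline h<0$ on $\partial\Omega$, so comparison gives $\underline h\le h\le\ln2$. Testing \eqref{ell} by $1$ and by $e^h$ yields $\iO e^h\le M$ and $\alpha T\iO e^h|\nabla h|^2\le2M$. Thus $\|e^h\|_V\le C$ and $\JJ_h(e^h)\le C$.

For $0\le\psi\le2$, the lower bound on $h$ gives
\begin{equation}\label{ent}
\HH(\psi|e^h)\le C\psi\ln(2+|x|)+e^h .
\end{equation}
Hence $\JJ_h(u_0)\le C$, by the moment condition, and $\JJ_h(v)\le C$, by convexity. Finally, $\dt v=\alpha\Delta h$, so \eqref{dual} applies.
\end{proof}

\subsection{Step (IV)}

\noindent{\bf Three-dimensional case.}
Let $R$ be a power of $2$ with $2\le R\le2^{n-1}$, and set
\[
S_R:=B_{2R}\setminus\overline B_R,\qquad \widetilde S_R:=(B_{4R}\setminus\overline B_{R/2})\cap\Omega .
\]
Take a smooth cutoff $0\le\zeta\le1$ with $\zeta=1$ on $S_R$, $\zeta=0$ on $\Omega\setminus\widetilde S_R$, and $|\nabla\zeta|\le C/R$. We argue at a fixed time and write
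\[
X:=R^{-1}\|\mu\|_{L^2(S_R)},\qquad D:=\|\nabla\mu\|_{L^2(\widetilde S_R)}.
\]
Up to dilation, $\widetilde S_R$ is one of two fixed annuli. So the Poincar\'e inequality gives $R^{-1}\|\mu\|_{L^2(\widetilde S_R)}\le C(X+D)$.

By Lemma~\ref{lem:3} and \eqref{L2},
\begin{align*}
\iO\zeta\beta(u)(u-v)&=\iO\zeta\mu(u-v)+\iO\zeta\big(\Delta u-\pi(u)\big)(u-v)\\
&\le\|\nabla(\zeta\mu)\|\,\|u-v\|_*+Ck\le C(X+D+k).
\end{align*}
We now apply \eqref{MZ} pointwise, with $s=u$, $\sigma=v$ and $\delta=c_1R^{-2}$. Since $\iO\zeta u\le CR^{3/2}$ and $\|v\|\le C$, we obtain
\[
-\iO\zeta\beta(u)\le CR^2\big(X+D+k+R^{3/2}\ln R\big).
\]
Next, $|\beta|=-\beta+2\beta_+$. Using \eqref{bplus} with $\omega=\widetilde S_R$, and the bound $\|\mu-\beta(u)\|_{L^1(S_R)}\le CR^{3/2}k$, we find
\begin{equation}\label{L1}
\|\mu\|_{L^1(S_R)}\le CR^2\big(X+D+k+R^{3/2}\ln R\big).
\end{equation}
The factor $R^2$ is the price of the vicinity of the pure phase.

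Let $\eta\in(0,\frac12)$. By Ehrling's lemma on $S_1$, scaling, and \eqref{L1},
\[
X\le\eta D+C_\eta R^{-5/2}\|\mu\|_{L^1(S_R)}\le\eta D+C_\eta'R^{-1/2}(X+D)+C_\eta'(k+R\ln R).
\]
Choose a power of two $R_\eta\ge2$ such that $C_\eta'R_\eta^{-1/2}\le\eta$. Then, with a new constant $C_\eta$,
\begin{equation}\label{ann}
X\le4\eta D+C_\eta(k+R\ln R)\qquad\text{for }R_\eta\le R\le2^{n-1}.
\end{equation}

We insert this into a weighted energy estimate of the kind used in \cite{EKZ,PZ}. Fix a smooth function $\varrho>0$ with $\varrho=1$ on $[0,1]$ and $\varrho(s)=s^{-3}$ for $s\ge2$, and let $\rho(x):=\varrho(|x|/R_\eta)$. Below, $C_0$ denotes absolute constants, and $2^n>R_\eta$.

We square \eqref{ann}, multiply by $(R_\eta/R)^3$, and sum over dyadic $R$. The sets $\widetilde S_R$ have bounded overlap, $\rho$ is comparable to $(R_\eta/R)^3$ on them, and $\sum R^{-1}\ln^2R<\infty$. Thus
\begin{equation}\label{hardy}
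\int_{\Omega\setminus B_{R_\eta}}\rho\,\frac{\mu^2}{|x|^2}\le C_0\eta^2\iO\rho|\nabla\mu|^2+C_\eta k^2 .
\end{equation}
We have $\nabla\rho=0$ in $B_{R_\eta}$, $|\nabla\rho|\le C_0\rho/|x|$, and $|D^2\rho|\le C_0\rho$. So \eqref{chain}, Young's inequality and \eqref{hardy} give
\[
\frac d{dt}E_\rho+\frac12\iO\rho|\nabla\mu|^2\le C_0\eta^2\iO\rho|\nabla\mu|^2+C_\eta k^2 .
\]
We now fix $\eta$ so that $C_0\eta^2\le\frac14$. Since $|\widehat\beta(s)|+|\Pi(s)|\le Cs^{1/2}$ on $[0,2]$ and $\rho\in L^{4/3}(\R^3)$, the potential part of $E_\rho$ is bounded by \eqref{L2}. Integrating in time, and using \eqref{hardy} again, we conclude that
\[
\sup_{[0,T]}\iO\rho|\nabla u|^2+\int_0^T\!\!\iO\rho|\nabla\mu|^2+\int_0^T\!\!\int_{\Omega\setminus B_{R_\eta}}\rho\,\frac{\mu^2}{|x|^2}\le C .
\]
Together with the Poincar\'e inequality on $B_{2R_\eta}$, this bounds $\|\mu\|_{L^2(B_R\times(0,T))}$ by $CR^{5/2}$. In particular, for $T'<T$ and $1\le R\le2^n$,
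\begin{equation}\label{final}
\begin{gathered}
\|u\|_{L^\infty(0,T';H^1(B_R))}+\|\mu\|_{L^2(0,T';H^1(B_R))}\le C_{R,T'},\\
\|\mu\|_{L^2(B_R\times(0,T'))}\le C_{T'}R^d .
\end{gathered}
\end{equation}

\medskip
\noindent{\bf Two-dimensional case.}
Let $(v,h)$ be as in Lemma~\ref{lem:2}, and set $\widetilde\mu:=\mu-\alpha h$. Then $\dt u=\Delta\widetilde\mu+\alpha\Delta h$, so that $\alpha\Delta h$ plays the role of a reaction term. We have $\iO\widetilde\mu(u-v)\le C\|\nabla\widetilde\mu\|$. Adding this to \eqref{conv}, we get
\begin{equation}\label{MZ2}
\iO\widetilde\mu(\psi-v)\le\JJ_h(\psi)+C\big(1+\|\psi\|^2+\|\nabla\widetilde\mu\|\big)
\end{equation}
for all $\psi\in V$ with $0\le\psi\le2$.

First take $\psi=e^h$, for which $\psi-v=(T-t)\alpha\Delta h$. The quantity $\JJ_h(u)+\iO\Pi(u)$ differs from $E_1-\alpha\iO hu$ by a constant. Hence \eqref{chain}, with $\rho=1$, yields
\[
\frac d{dt}\Big(\JJ_h(u)+\iO\Pi(u)\Big)+\|\nabla\widetilde\mu\|^2=\alpha\iO\widetilde\mu\,\Delta h\le\frac C{T-t}\big(1+\|\nabla\widetilde\mu\|\big).
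\]
Since $\JJ_h(u_0)\le C$ and $|\iO\Pi(u)|\le C$, it follows that
\[
\sup_{[0,T']}\|\nabla u\|^2+\int_0^{T'}\|\nabla\widetilde\mu\|^2\le C_{T'}\qquad\forall\,T'<T .
\]

It remains to control one average of $\widetilde\mu$. By {\bf A2}, the function $u_0(2-u_0)$ does not vanish identically. Fix $\chi\in C_c^\infty(\R^2)$, with $0\le\chi\le1$, such that $\zeta:=\frac12\chi u_0(2-u_0)$ has positive integral. Then $0\le u_0\pm\zeta\le2$, and $\JJ_h(u_0\pm\zeta)\le C$ by \eqref{ent}. The functions $\psi=v\pm(1-t/T)\zeta$ are convex combinations of $u_0\pm\zeta$ and $e^h$. Using them in \eqref{MZ2}, we get
\[
(1-t/T)\Big|\iO\widetilde\mu\,\zeta\Big|\le C\big(1+\|\nabla\widetilde\mu\|\big).
\]
If $B_R\subset\Omega$ contains the support of $\zeta$, the Poincar\'e inequality gives
\[
\|\widetilde\mu\|_{L^2(B_R)}\le CR^2\Big(\|\nabla\widetilde\mu\|+\Big|\iO\widetilde\mu\,\zeta\Big|\Big).
\]
Finally, Lemma~\ref{lem:2} bounds $h$ in $H^1(B_R)$ uniformly in $n$, and $\|h\|_{L^2(B_R)}\le CR\ln(2+R)$. So \eqref{final} holds for $d=2$ as well.

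\subsection{Step (V)}

The pairs $(u_n,\mu_n)$ do not depend on $T$. By \eqref{final}, $\dt u_n$ is bounded in $L^2(0,T';H^{-1}(B_R))$. The Aubin--Lions lemma and a diagonal argument provide a subsequence such that, for all $R>0$ and $T'<T_0$,
\begin{align*}
u_n&\to u&&\text{in }C([0,T'];L^2(B_R))\text{ and a.e.},\\
u_n&\rightharpoonup u&&\text{in }L^2(0,T';H^2(B_R)),\\
\mu_n&\rightharpoonup\mu&&\text{in }L^2(0,T';H^1(B_R)).
\end{align*}
The functions $\beta(u_n)=\mu_n+\Delta u_n-\pi(u_n)$ are bounded in $L^2(B_R\times(0,T'))$. By Fatou's lemma, $0<u<2$ a.e. Hence $\beta(u_n)\to\beta(u)$ a.e., and therefore weakly in that space. Thus $(u,\mu)$ solves \eqref{CHu}, and $u(0)=u_0$.

The bounds \eqref{L2} and \eqref{final} pass to the limit. Moreover, \eqref{bplus}, \eqref{final} and Fatou's lemma give $\int_0^{T'}\!\int_{B_R}p(u)\le C_{T'}R^d$, which implies \eqref{growth}. So $\ph=u-1$ is a weak solution on $[0,T_0)$.

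Finally, Step (III) and \eqref{G1} show that, for $t\le T$ and $2\le R<2^n$,
\[
\int G_Ru_n(t)\ge\int G_Rv_n(t)-C\sqrt{\ln R}.
\]
Here $v_n\ge\underline v$ if $d=3$, by \eqref{low3}, and $v_n(t)\ge(1-t/T)u_0$ if $d=2$. We let $n\to\infty$ and use \eqref{G3} and \eqref{mexpl}. This gives $\mm(u(t))\ge a-\vartheta t$ and $\mm(u(t))\ge(1-t/T)M/(2\pi)$, respectively. Letting $a\nearrow A$ and $T\nearrow T_0$, we arrive in both cases at
\begin{equation}\label{mlow}
\mm(u(t))\ge\vartheta(T_0-t)\qquad\forall\,t\in[0,T_0).
\end{equation}

\section{Upper bound for the lifespan}\label{sec:up}

We now follow the evolution of the weighted mean $\int G_Ru$.

\begin{lemma}\label{lem:ode}
Let $R\ge2$ and $t>0$. Let $0<u\le2$ a.e., with $\ln u\in L^1(B_R\times(0,t))$. Suppose that $Y:=\int G_Ru$ is absolutely continuous on $[0,t]$, and that
\[
Y'\le\alpha\int\kappa_R\ln u+g,\qquad 0\le g\in L^1(0,t).
\]
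Set $I:=\int_0^tg$. Then, with $C$ depending only on $t$, $\vartheta$ and $d$,
\[
Y(t)\le Y(0)-\vartheta t\ln R+I+C\ln\big(2+Y(0)+I\big).
\]
\end{lemma}

\begin{proof}
By Jensen's inequality for the probability measure $\kappa_R\,dx$, and by \eqref{G2},
\[
\int\kappa_R\ln u=\int\kappa_R\ln\frac{G_Ru}{\kappa_R}+\int\kappa_R\ln\frac{\kappa_R}{G_R}\le\ln Y-2\ln R+C .
\]
Therefore
\begin{equation}\label{ode}
Y'\le\alpha\ln Y-\vartheta\ln R+C+g .
\end{equation}
Let $Y^*:=\max_{[0,t]}Y$. Then $Y^*\le Y(0)+I+C+\alpha t\ln(1+Y^*)$, whence $Y^*\le2(Y(0)+I)+C$. We insert this bound in the logarithm in \eqref{ode} and integrate.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:up}]
Let $u=1+\ph$, $t\in(0,T)$, and $Y_R:=\int G_Ru$. Since $G_R\in C^4_c(\R^d)$, it is an admissible test function. By \eqref{G1},
\[
Y_R'=-\int u\,\Delta(\kappa_R-\kappa)+\int(\kappa_R-\kappa)\big(\alpha\ln u+p(u)+\pi(u)\big).
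\]
The functions $u$ and $\pi(u)$ are bounded, and $p\ge0$. So Lemma~\ref{lem:ode} applies with
\[
g=C+\int\kappa_R\,p(u)+\alpha\int\kappa|\ln u| .
\]
The last term is integrable in time and independent of $R$. Hence $I=o(\ln R)$, by \eqref{growth}. We divide the conclusion of the lemma by $\ln R$, and let $R\to\infty$ along a sequence on which $Y_R(0)/\ln R\to\mm(u_0)$. By \eqref{G3}, we obtain $0\le\mm(u(t))\le\mm(u_0)-\vartheta t$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:3} and~\ref{thm:2}]
If $T_0>0$, Section~\ref{sec:ex} provides a weak solution on $[0,T_0)$ satisfying \eqref{mlow}. This settles the case $T_0=\infty$. Now let $T_0<\infty$. If $d=2$, or if $d=3$ and $|x|^2u_0\to A$, then $\mm(u_0)=\vartheta T_0$ by \eqref{mexpl}. Theorem~\ref{thm:up} gives $T^*\le T_0$, as well as the inequality opposite to \eqref{mlow}.
\end{proof}

\section{Application to drops in large containers}\label{sec:app}

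Drops are known to shrink spontaneously in phase-field computations (see \cite{YZF}). For the logarithmic potential, our estimates identify the time at which they disappear in a large closed container. The statement below concerns only the standard, mass-conserving solutions $u_n$ of Step (I). It does not involve Definition~\ref{def:sol}, and in two dimensions it needs no moment condition.

\begin{theorem}\label{thm:box}
Assume {\bf A1}--{\bf A2}, and let $T_1:=\mm(u_0)/\vartheta\in[0,\infty]$.
\begin{itemize}
\item[(i)] As $n\to\infty$, $u_n\to0$ in $L^1_{\rm loc}(\R^d\times(T_1,\infty))$.
\item[(ii)] Suppose that $d=2$, or that $d=3$ and $|x|^2u_0$ has a limit in $[0,\infty]$ at infinity. Then $\ln u_n$ is bounded in $L^1_{\rm loc}(\R^d\times(0,T_1))$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $v_n$ solve \eqref{LD} in $\Omega_n$ with datum $(1-\varepsilon_n)u_0+\varepsilon_n\overline u_n$, where $\overline u_n$ is the mean of $u_0$ over $\Omega_n$. We take $\varepsilon_n\searrow0$ so fast that $\|v_n(0)-u_0\|_*\le1$. By \eqref{dualLD}, for every $T>0$,
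\begin{equation}\label{two}
\int_0^T\!\!\int_{\Omega_n}\big(\HH(u_n|v_n)+\HH(v_n|u_n)\big)\le C .
\end{equation}
For $c>1$, the function $c^{-1}v_n(x,ct)$ solves \eqref{LD} with a smaller datum. Hence $v_n/t$ is nonincreasing in time; this is the scaling argument of \cite{BC}. For a given $T>0$, set
\[
z_n:=-\alpha\int_0^T\ln(v_n/2)\,dt\ge0 .
\]
Then $\Delta z_n=v_n(0)-v_n(T)$ and $\dn z_n=0$. The monotonicity of $v_n/t$ gives
\begin{equation}\label{AB}
v_n(T)\le2e^{1-z_n/(\alpha T)},\qquad v_n(t)\ge\frac{2t}Te^{-z_n/(\alpha(T-t))}\quad\text{for }0<t<T.
\end{equation}

(i) Let $T>T_1$. For $R<2^n$, Lemma~\ref{lem:ode} applies to $v_n$ on $[0,T]$ with $g=-\alpha\int\kappa\ln(v_n/2)$, that is, with $I=\int\kappa z_n$. Suppose that $\int\kappa z_n$ is bounded along a subsequence. Letting $n\to\infty$ and then $R\to\infty$, as in Section~\ref{sec:up}, we find $\vartheta T\le\mm(u_0)$, a contradiction. So $\int\kappa z_n\to\infty$.

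Since $z_n\ge0$ and $|\Delta z_n|\le2$, Harnack's inequality shows that $z_n\to\infty$ locally uniformly. By \eqref{AB} and the monotonicity of $v_n/t$, we get $v_n\to0$ locally uniformly in $\R^d\times[T,\infty)$. The claim follows from \eqref{two} and $\HH(u_n|v_n)\ge u_n\ln(1/v_n)-1$.

(ii) For $d=3$, this was shown in Step (V). Let $d=2$ and $T<T_1$, and take $\lambda$ and $\underline h$ from Lemma~\ref{lem:sub}. Set $h_n:=1+\ln2-z_n/(\alpha T)$. By \eqref{AB}, for large $n$,
\[
\alpha T\Delta h_n=v_n(T)-v_n(0)\le e^{h_n}-\lambda u_0,\qquad \dn h_n=0 .
\]
Comparison gives $h_n\ge\underline h$, so $z_n$ is locally bounded, uniformly in $n$. By \eqref{AB}, on each compact subset of $\R^2\times(0,T)$ we have $v_n\ge c$ for some $c>0$. On that set, $c\ln(2/u_n)\le\HH(v_n|u_n)+C$, and \eqref{two} concludes the proof.
\end{proof}

\begin{remark}
Theorem~\ref{thm:up} remains true if a transport term $\operatorname{div}(\ph\mathbf w)$ is added, where $\mathbf w\in L^1(0,t;L^2(\R^d))$ is divergence free. By \eqref{G1}, the extra term $\int u\,\mathbf w\cdot\nabla G_R$ contributes $O(\sqrt{\ln R})$ to $I$. Consequently, the Navier--Stokes--Cahn--Hilliard system in $\R^3$, with constant mobility and potential \eqref{Flog}, has no solution with bounded kinetic energy that satisfies \eqref{growth} and starts from a bounded drop in a pure fluid. The proof also covers the nonlocal equation, in which $-\Delta\ph$ is replaced by $(J*1)\ph-J*\ph$ with $J\in L^1(\R^d)$, because this term is bounded.
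\end{remark}

\section{Final comments and future work}\label{sec:fin}

We have not addressed uniqueness. In view of the results on logarithmic diffusion \cite{VER}, we expect that a condition at infinity is needed to select one solution. In three dimensions, when $|x|^2u_0$ has no limit, we only prove
\[
\liminf_{|x|\to\infty}|x|^2u_0\le\vartheta T^*\le\mm(u_0).
\]
In two dimensions, Theorem~\ref{thm:box} suggests that the logarithmic moment in Theorem~\ref{thm:2} can be removed. Finally, it would be interesting to know whether $|x|^{-2}$ is still the threshold for data which approach different pure phases in different directions.

\appendix
\section{Appendix}

\begin{proof}[Proof of Proposition~\ref{prop:pot}]
Since $\sigma-\delta\in[0,2]$, the convexity of $\widehat\beta$ gives
\[
\beta(s)(\sigma-\delta-s)\le\widehat\beta(\sigma-\delta)-\widehat\beta(s).
\]
As $r\ln r-r\le0$ on $[0,2]$, we have $\widehat\beta(\sigma-\delta)\le P(\sigma)\le C\sigma^2$. Moreover, $P\ge0$ and $\HH(s|\delta)\ge0$ imply
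\[
-\widehat\beta(s)\le\alpha(s-s\ln s)\le\alpha\big(\delta+s|\ln\delta|\big).
\]
This proves \eqref{MZ}. For $s\ge1$ we have $0\le p(s)\le\beta(s)\le s\beta(s)$. For $s<1$ we have $\beta(s)_+\le p(s)\le p(1)$ and $s\beta(s)\ge-\alpha/e$. This proves \eqref{plus}.
\end{proof}

\begin{proof}[Proof of \eqref{G1}--\eqref{G3}]
The flux of $\nabla G_R$ through $\partial B_r$ is $K(r/R)-K(r)=\int_{B_r}(\kappa_R-\kappa)$. Hence $\Delta G_R=\kappa_R-\kappa$. The right-hand side is radial, of class $C^2$, and polynomial near the origin, so $G_R\in C^4$. Also, $|\nabla G_R|\le C\langle x\rangle^{1-d}\mathbf 1_{B_R}$, which completes the proof of \eqref{G1}.

For $s\in[\frac12,1]$ and $R\ge2$ we have $K(Rs)=1$ and $1-K(s)\ge c(1-s)^4$. Thus
\[
G_R(Ry)\ge cR^{2-d}\int_{\max\{|y|,1/2\}}^1(1-s)^4\,ds,
\]
and \eqref{G2} follows.

Finally, by Fubini's theorem,
\[
\int G_Ru=\int_0^R\frac{K(r)-K(r/R)}{|\partial B_r|}\int_{B_r}u\,dx\,dr .
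\]
For $\varepsilon\in(0,1)$ and $\varepsilon R\ge1$, this lies between $(1-K(\varepsilon))N_{\varepsilon R}(u)$ and $N_R(u)+C$. Dividing by $\ln R$, and letting $R\to\infty$ and then $\varepsilon\to0$, we obtain \eqref{G3}.
\end{proof}

\end{document}
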